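\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\maxm}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\RV}{RV}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Loss of precision in henselian valued fields]{The loss of precision in quantifier elimination for henselian valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In henselian fields of characteristic $0$ and residue characteristic $p$, removing a field quantifier from a formula about leading terms of order $\delta$ calls for leading terms of higher order. We determine that order exactly: for polynomials of degree at most $d$, with $d\geq p$, it is $\max\{\delta,v(p)/(p-1)\}+\lfloor\log_pd\rfloor v(p)$. For $n$ nested quantifiers a loss of $2^{O(n)}(\log 2d)^2v(p)$ suffices, and a loss exponential in $n$ is necessary. As a consequence, the leading term of a polynomial is piecewise a definable function of the leading term of a linear map, with a loss logarithmic in $d$ in place of Flenner's $2^dv(d!)$.
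\end{abstract}

\maketitle

\section{Introduction}

Basarab \cite{bas} and Kuhlmann \cite{kuh} proved that henselian valued fields of characteristic $0$ eliminate field quantifiers relative to what are now called the leading term structures $\RV_\delta$. Flenner \cite{fle} derived this constructively from a decomposition theorem. For $f$ of degree $d$, the field is a finite union of swiss cheeses on each of which $\rv_\delta(f(x))$ is computed from some $\rv_\gamma(x-\alpha)$, where $\gamma\leq\delta+2^dv(d!)$. He also deduced a description of the definable subsets of the field.

In residue characteristic $0$ no precision is lost. In residue characteristic $p$ the bound on the loss $\gamma-\delta$ is exponential in $d$, and Flenner's procedure incurs it repeatedly in removing even one quantifier. The preparation theorems of Hensel minimality \cite{chrv} are far more general, but leave the loss unspecified. Explicit and optimal bounds on the residue rings that govern a \emph{finitely ramified} field are known from work of Anscombe, Dittmann and Jahnke \cite{adj}, Lee and Lee \cite{ll}, and Velavan \cite{vel}. Those bounds depend on the ramification index.

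Our aim is to find the true loss, uniformly over all henselian fields of mixed characteristic, with no assumption on ramification, defect, rank or residue field. Theorem \ref{one} says that one quantifier of degree at most $d$ costs nothing if $d<p$, and otherwise can be eliminated at order
$$\max\left\{\delta,\frac{v(p)}{p-1}\right\}+\lfloor\log_pd\rfloor\,v(p).$$
This is optimal for every $p$, $d$ and $\delta$. Theorem \ref{many} says that an arbitrary formula of degree at most $d$, with field quantifiers nested to depth $n$, can be reduced to order
$$\delta+144^n\lceil\log_24d\rceil^2\,v(p).$$
For $d\geq p$ and $n\geq1$, order $\delta+2^{\lfloor(n-1)/3\rfloor}\lfloor\log_pd\rfloor v(p)$ is necessary, so the loss grows as $2^{\Theta(n)}$. In both theorems the bound applies to every sort in the resulting formula, including the sorts of its bound variables.

Quantities of the shape $k+1/(p-1)$ are familiar from the work of Dwork and Robba on algebraic functions \cite{dr} and from Fontaine's ramification bounds \cite{fon}. The idea of correcting an approximate embedding to a true one also occurs in \cite{fon} and in Deligne's theory of close local fields \cite{del}. We do not use the results of these papers.

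Section \ref{leading} fixes notation and collects three elementary facts. Section \ref{lifting} contains the main work, which is to transport an element between two fields with isomorphic leading term structures. Section \ref{qe} deduces the two theorems and the lower bounds, and Section \ref{subsets} returns to the decomposition and to definable subsets of the field.

\section{Leading terms}
\label{leading}

\subsection{Definitions and notation}

All valued fields have characteristic $0$ and residue characteristic $p>0$. We write $\cO$ for the valuation ring and $\maxm$ for its maximal ideal. From now on $v(p)=1$; that is, a rational number $a$ also denotes the value $a\,v(p)$. We put $\ell(d):=\lfloor\log_pd\rfloor$ and $f^{[j]}:=f^{(j)}/j!$.

An \emph{order} is an element $\gamma\geq0$ of the divisible hull of the value group. As in \cite{fle}, let $\maxm_\gamma:=\{x\mid v(x)>\gamma\}$, and let $\RV_\gamma$ be $K^\times/(1+\maxm_\gamma)$ together with $\infty=\rv_\gamma(0)$. It carries the multiplication, the image $\oplus$ of the graph of addition, and the relation $v(\mathbf{x})\leq v(\mathbf{y})$. We abbreviate $\rv_\gamma(x)=\rv_\gamma(x')$ to $x\equiv_\gamma x'$.

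To speak of an arbitrary order in first-order terms, we fix a constant symbol $c$ for a nonzero element of $\cO$, and let $\delta$ be $v(c)$ plus a fixed nonnegative rational. In polynomials, $c$ is counted among the free variables.

\begin{defn}
A \emph{formula of order $\delta$} is a formula $\varphi(y,\bfz)$ of the structure $(K,\RV_\delta,\rv_\delta)$, with $y$ a tuple of field variables and $\bfz$ a tuple of $\RV_\delta$-variables. The field carries the ring language, while $\RV_\delta$ may carry any additional structure. We say that $\varphi$ \emph{reduces to order} $\gamma\geq\delta$ if it is equivalent, in all henselian fields, to one formula
$$\psi\bigl(\rv_\gamma(g_1(y)),\ldots,\rv_\gamma(g_r(y)),\bfz\bigr).$$
Here $g_i\in\bbZ[Y]$, and $\psi$ is a formula of the two sorts $\RV_\gamma$, $\RV_\delta$ and the projection between them.
\end{defn}

\subsection{Matching}
\label{matching}

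Let $K$ and $L$ be henselian, let $\Omega:=L^{\alg}$, and let
$$\sigma:\RV_\gamma(K)\rightarrow\RV_\gamma(L)$$
be an isomorphism respecting the leading terms of $p$ and $c$. We identify the value groups by $\sigma$. This notation remains in force through Section \ref{lifting}.

For $x\in K$, $x'\in\Omega$ and $0\leq\ep\leq\gamma$, write $x\sim_\ep x'$ if $x'\equiv_\ep x''$ for some (equivalently, every) $x''\in L$ with $\rv_\gamma(x'')=\sigma(\rv_\gamma(x))$. This relation preserves values, products and quotients. It is unaffected by applying an element of $\Gal(\Omega/L)$ to $x'$.

\begin{prop}
\label{sums}
Suppose $x_i\sim_\ep x_i'$ for $i\leq n$.
\begin{enumerate}[(i)]
\item If $\sum x_i=0$ and some $x_i\neq0$, then $v(\sum x_i')>\min v(x_i)+\ep$.
\item If $x=\sum x_i$ and $v(x_i)\geq v(x)$ for all $i$, then $x\sim_\ep\sum x_i'$.
\end{enumerate}
\end{prop}

\begin{proof}
The inequality $v(\sum x_i)>\min v(x_i)+\gamma$ says that $\infty$ is one of the values of the iterated sum of the $\rv_\gamma(x_i)$ under $\oplus$. It therefore passes to representatives $x_i''$ of the $\sigma(\rv_\gamma(x_i))$. Since $x_i'\equiv_\ep x_i''$, (i) follows. For (ii), apply (i) to $\sum x_i-x=0$.
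\end{proof}

The next proposition lifts a finite part of $\sigma$ to a linear map.

\begin{prop}
\label{linear}
Let $w_1,\ldots,w_r$ span $K^e$, let $w_1',\ldots,w_r'\in L^e$, and suppose that corresponding $e\times e$ minors of the two families are related by $\sim_\ep$. Let $\Lambda_0:K^e\rightarrow K$ be linear with all $\Lambda_0(w_i)\neq0$. Then there is a linear map $\Lambda:L^e\rightarrow L$ with $\Lambda_0(w_i)\sim_\ep\Lambda(w_i')$ for all $i$.
\end{prop}

\begin{proof}
Choose a basis $(w_j)_{j\in J}$ minimizing $v(\det(w_j)_{j\in J})-\sum_{j\in J}v(\Lambda_0(w_j))$. Then $(w_j')_{j\in J}$ is also a basis, and we define $\Lambda$ on it so that $\Lambda_0(w_j)\sim_\ep\Lambda(w_j')$. Write $w_i=\sum a_jw_j$ and $w_i'=\sum a_j'w_j'$. By Cramer's rule $a_j\sim_\ep a_j'$, and minimality gives $v(a_j\Lambda_0(w_j))\geq v(\Lambda_0(w_i))$. Now use Proposition \ref{sums}(ii).
\end{proof}

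Say that $\sigma$ is \emph{over} a common valued subfield $F$ of $K$ and $L$ if $x\sim_\gamma x$ for all $x\in F$. In this case every finite $S\subseteq K$ has a \emph{linear lift}: an $F$-linear map $\Lambda$ from the $F$-span of $S$ to $L$ with $s\sim_\gamma\Lambda(s)$ for $s\in S$. Indeed, identify the span with $F^e$ and take for $w_i=w_i'$ the nonzero elements of $S$.

\subsection{Derivatives}

The following is a valued form of Thom's lemma, closely related to the $p$-adic Rolle theorem.

\begin{prop}
\label{thom}
Let $f\in\Omega[X]$ have degree $n\geq1$, and let $\tau$ be an order, with $\tau\geq1/(p-1)$ if $n\geq p$. Suppose $f^{(j)}(b)\neq0$ for $1\leq j\leq n$. For $h\neq0$ the following are equivalent:
\begin{enumerate}[(i)]
\item $f^{(j)}(b+h)\equiv_\tau f^{(j)}(b)$ for $1\leq j<n$;
\item $v(hf^{(j+1)}(b))>v(f^{(j)}(b))+\tau$ for $1\leq j<n$.
\end{enumerate}
They imply $f(b+h)\neq f(b)$.
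\end{prop}

\begin{proof}
We have $v(m!)\leq(m-1)\tau$ for $1\leq m\leq n$. Let $0\leq j<n$, and suppose that (ii) holds for all indices above $j$. Then in
$$f^{(j)}(b+h)-f^{(j)}(b)=\sum_{m\geq1}h^mf^{(j+m)}(b)/m!$$
the first term has strictly least value. For $j\geq1$ this makes the $j$th conditions in (i) and (ii) equivalent, so the equivalence follows by downward induction. The case $j=0$ gives the last assertion.
\end{proof}

For $\tau\geq1/(p-1)$, any $b\in\Omega$ and any $f$ of degree $n\geq1$, it follows that
\begin{equation}
\label{ball}
\{b'\in\Omega\mid f^{(j)}(b')\equiv_\tau f^{(j)}(b)\text{ for all }j\geq0\}
\end{equation}
is a ball. If $f^{(j)}(b)=0$ for some $j<n$, it is $\{b\}$, by the proposition applied to the last such derivative. Otherwise, by the proposition applied to an antiderivative of $f$, it is $\{b'\mid v(b'-b)>\rho+\tau\}$, where
\begin{equation}
\label{radius}
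\rho:=\max_{0\leq j<n}\bigl(v(f^{(j)}(b))-v(f^{(j+1)}(b))\bigr).
\end{equation}

\section{Lifting}
\label{lifting}

\subsection{Over a common subfield}

We begin with a substitute for the classical bound on the different. Measuring ramification by the diagonal idempotent of $E\otimes_FE$ is a standard device of almost ring theory \cite{gr}.

\begin{prop}
\label{diagonal}
Let $F$ be henselian and $[E:F]=n$. There are finitely many $x_i,y_i\in E^\times$ with $v(x_iy_i)\geq-v(n)$ such that, for $F$-embeddings $\iota,\kappa:E\rightarrow F^{\alg}$, the sum $\sum_i\iota(x_i)\kappa(y_i)$ is $1$ if $\iota=\kappa$ and $0$ otherwise.
\end{prop}

\begin{proof}
The assertion passes to towers: given families $(x_i,y_i)$ for $E_1/F$ and $(x_j',y_j')$ for $E/E_1$, use $(x_ix_j',y_iy_j')$. For a Kummer extension $F(a)$ of degree $p$, with $a^p\in F$, use $x_i=a^i/p$ and $y_i=a^{-i}$ for $0\leq i<p$.

If $p\nmid n$, the extension is defectless by Ostrowski's lemma. It then has a basis $(x_i)$ with $v(\sum a_ix_i)=\min v(a_ix_i)$ for $a_i\in F$. Let $(y_i)$ be the dual basis for the trace form, which gives the required identities. The coefficient of $x_i$ in $1/y_i$ is $\Tr(1)=n$, so $v(1/y_i)\leq v(x_i)$.

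In general, take a finite Galois extension $M/F$ containing $E$ and the $p$th roots of unity. Let $H=\Gal(M/E)$, and choose a Sylow $p$-subgroup $P$ of $\Gal(M/F)$ such that $P\cap H$ is Sylow in $H$. Then $M^P/F$ has degree prime to $p$, and $E':=M^{P\cap H}$ is reached from $M^P$ by $v(n)$ Kummer extensions of degree $p$. So there is a family $(x_i,y_i)$ for $E'/F$ with $v(x_iy_i)\geq-v(n)$. The pairs
$$\Tr_{E'/E}(x_i)/[E':E],\qquad\Tr_{E'/E}(y_i)$$
serve for $E/F$, once those with a zero entry are discarded, since traces do not decrease values and $p\nmid[E':E]$.
\end{proof}

\begin{prop}
\label{henselization}
If $\sigma$ is over $F$, then it is over the henselization $F^h$.
\end{prop}

\begin{proof}
Any nonzero $x\in F^h$ lies in a field $E=F(e)$, where $e\in F^h$ has minimal polynomial $g\in\cO_F[X]$ and $v(g'(e))=0$. This is the construction of the henselization from standard \'etale algebras \cite{ray}. Write $g(X)/(X-e)=\sum g_iX^i$, with $g_i\in\cO_E$. The tensor $\sum e^i\otimes g_i\in E\otimes_FE$ is killed by $e\otimes1-1\otimes e$, hence by $x\otimes1-1\otimes x$. If $\Lambda$ is a linear lift of the $e^i$ and $xe^i$, then in $L$
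$$\sum\Lambda(xe^i)g_i=xw,\qquad\text{where }w:=\sum\Lambda(e^i)g_i.$$
Each $e^i$ is congruent modulo $\maxm$ to an element of $\cO_F$. By Proposition \ref{sums}(i), $\Lambda(e^i)$ is congruent to the same element. So $w$ has the same residue as $g'(e)$ and is a unit. Since $\Lambda(xe^i)\equiv_\gamma\Lambda(x)\Lambda(e^i)$, the left side differs from $\Lambda(x)w$ by an element of value greater than $v(x)+\gamma$. Hence $\Lambda(x)\equiv_\gamma x$.
\end{proof}

\begin{prop}
\label{sharp}
Let $\sigma$ be over $F$, and let $f_1,\ldots,f_s\in F[X]$ have degree at most $d$, where $d\geq1$. Suppose $\gamma=\tau+\ell(d)$ for an order $\tau$, with $\tau\geq1/(p-1)$ if $d\geq p$. Then for each $a\in K$ there is $b\in L$ such that $f_i(a)\sim_\tau f_i(b)$ for all $i$.
\end{prop}

\begin{proof}
We may assume that $F$ is henselian and the $f_i$ are nonconstant. Regard $F^{\alg}$ as a valued subfield of both $K^{\alg}$ and $\Omega$.

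{\bf Step 1:} \emph{Reduction to one equation.} This step uses the minimal pairs of \cite{apz}, a form of MacLane's key polynomials \cite{mac}. Let $r$ be the largest value of $v(a-\beta)$ for $\beta$ a root of some $f_i$, and let $B:=\{x\in K^{\alg}\mid v(x-a)\geq r\}$. Choose $\theta\in B\cap F^{\alg}$ of least degree $n$ over $F$, with minimal polynomial $\phi$. Then $n\leq d$. Call a nonzero $g\in F[X]$ \emph{small} if $\deg g<n$. A small $g$ has no root in $B$, so $v(g(x))$ is constant on $B$.

Suppose that all roots $\beta$ of a nonzero $f\in F[X]$ satisfy $v(a-\beta)\leq r$, and write $f=\sum c_j\phi^j$ with $\deg c_j<n$. We claim that
\begin{equation}
\label{expansion}
v(c_j(a)\phi(a)^j)\geq v(f(a))\quad\text{for all }j.
\end{equation}
If $r=\infty$ this is clear, as $\phi(a)=0$. Otherwise use the Gauss valuation $\mu(g):=\min_j(v(g^{[j]}(a))+jr)$. It satisfies $\mu(g)\leq v(g(x))$ on $B$, with equality for small $g$, and $\mu(f)=v(f(a))$. Now $\mu(c_0)=v(c_0(\theta))=v(f(\theta))\geq\mu(f)$, and so $\mu(f-c_0)\geq\mu(f)$. Repeating this with $(f-c_0)/\phi$, and so on, gives $\mu(c_j\phi^j)\geq\mu(f)$, which proves (\ref{expansion}).

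Choose $t\in L$ with $\phi(a)\sim_\gamma t$. By (\ref{expansion}) and Proposition \ref{sums}, it is enough to find a root $b\in L$ of $\phi-t$ such that $g(a)\sim_\tau g(b)$ for all $g$ in a given finite set $\cG$ of small polynomials. We include $\phi',\ldots,\phi^{(n)}$ in $\cG$.

{\bf Step 2:} \emph{If $b\in\Omega$ is a root of $\phi-t$ and $g$ is small, then $v(g(b))=v(g(a))$.} If $\theta'$ is a root of $\phi$ nearest to a point $x$, then
$$v(\phi(x))=\sum_{\phi(\theta'')=0}\min\{v(x-\theta'),v(\theta'-\theta'')\}.$$
This is a strictly increasing function of $v(x-\theta')$, and by conjugacy it is the same function for every $\theta'$. As $v(\phi(b))=v(\phi(a))$, some conjugate $\theta'$ of $\theta$ has $v(b-\theta')\geq r$. Again by conjugacy, $v(\theta'-\beta)<r$ for all roots $\beta$ of $g$. Therefore $v(g(b))=v(g(\theta'))=v(g(\theta))=v(g(a))$. Taking $g=\phi'$ shows in particular that the roots of $\phi-t$ are simple.

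{\bf Step 3:} \emph{Some root $b\in\Omega$ has the required leading terms.} Put $H(X,Y):=(\phi(X)-\phi(Y))/(X-Y)$. Apply Proposition \ref{diagonal} to $F(\theta)$, multiply the second member of each pair by $\phi'(\theta)$, and represent the results by small polynomials $x_i,y_i$. Then
\begin{equation}
\label{bezout}
H(X,Y)=\sum_ix_i(X)y_i(Y),\qquad v(x_i(a)y_i(a))\geq v(\phi'(a))-v(n).
\end{equation}
The identity holds because both sides have degree less than $n$ in each variable and agree on all pairs of roots of $\phi$.

For $g\in\cG$ write $gx_i=q_{gi}\phi+c_{gi}$, where $q_{gi}$ and $c_{gi}$ have degree less than $n$. Evaluation at $a$ embeds the polynomials over $F$ of degree less than $n$ in $K$. Thus there is an $F$-linear map $\Lambda$ from these polynomials to $L$ with $u(a)\sim_\gamma\Lambda(u)$ for each $u$ among $1,g,x_i,q_{gi},c_{gi}$ ($g\in\cG$). Extend $\Lambda$ $\Omega$-linearly. By (\ref{expansion}) for $gx_i$ and Proposition \ref{sums},
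\begin{equation}
\label{mult}
\Lambda(tq_{gi}+c_{gi})\equiv_\gamma\Lambda(g)\Lambda(x_i).
\end{equation}

Lagrange interpolation gives $\sum_bH(X,b)/\phi'(b)=1$, the sum being over the roots of $\phi-t$. Since $\Lambda(1)$ is a unit, there is a root $b$ for which $w:=\Lambda(H(X,b))$ has
$$v(w)\leq v(\phi'(b))=v(\phi'(a)).$$
As $(X-b)H(X,b)=\phi(X)-t$, reducing $g(X)H(X,b)$ modulo $\phi-t$ in two ways yields
$$\sum_i(tq_{gi}+c_{gi})(X)\,y_i(b)=g(b)H(X,b).$$
Apply $\Lambda$. By (\ref{bezout}), (\ref{mult}) and Step 2,
$$v\bigl(\Lambda(g)w-g(b)w\bigr)>\gamma+v(g(a))+v(\phi'(a))-v(n).$$
Dividing by $w$ and using $v(n)\leq\ell(d)$, we obtain $g(b)\equiv_\tau\Lambda(g)$. That is, $g(a)\sim_\tau g(b)$ for every $g\in\cG$.

{\bf Step 4:} \emph{This root lies in $L$.} A conjugate $b'$ of $b$ over $L$ has $\phi(b')=\phi(b)$. It also has $\phi^{(j)}(a)\sim_\tau\phi^{(j)}(b')$, and so $\phi^{(j)}(b')\equiv_\tau\phi^{(j)}(b)\neq0$, for $1\leq j\leq n$. By Proposition \ref{thom}, $b'=b$.
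\end{proof}

\subsection{In bounded degree}

Proposition \ref{sharp} cannot simply be iterated, since its conclusion does not give an embedding of $F(a)$. We need a version whose hypothesis also concerns only polynomials of bounded degree. The role of Proposition \ref{diagonal} is taken over by the following estimate.

\begin{prop}
\label{conductor}
Let $G\in\cO[Z]$ be monic of degree $m\geq1$, and let $k\geq\ell(m)$ be an integer. There is $\Delta\in1+\maxm\cO[G]$ such that
$$p^{4k}\Delta Z^l\in\cO[G^{[0]},\ldots,G^{[m]}]\quad\text{for }0\leq l<m.$$
\end{prop}

\begin{proof}
Fix $l<m$, and let $M$ be the $\cO$-module spanned by the $G^{[m-i]}$ with $0\leq i\leq l$. The leading term of $G^{[m-i]}$ is $\binom miZ^i$, and $v\binom mi\leq k$ by Kummer's theorem. By the Smith normal form, the polynomials of degree at most $l$ have an $\cO$-basis $e_0,\ldots,e_l$ such that $M$ has a basis $d_0e_0,\ldots,d_le_l$ with $\sum v(d_i)\leq lk$. More than $(l+1)/2$ of the $d_i$ have value at most $2k$.

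The reductions of the corresponding $e_i$ span a space whose nonzero members have more than $(l+1)/2$ distinct degrees. So for some $j$, both $j$ and $l-j$ are among these degrees. Multiplying two lifts gives $y_l\in\cO[Z]$ whose reduction is monic of degree $l$, with $p^{4k}y_l\in\cO[G^{[0]},\ldots,G^{[m]}]$.

Finally, $\cO[Z]$ is free over $\cO[G]$ on $1,\ldots,Z^{m-1}$. In this basis the matrix of $y_0,\ldots,y_{m-1}$ is unitriangular modulo $\maxm$. Let $\Delta$ be its determinant and use Cramer's rule.
\end{proof}

Set $\lambda(N):=8\ell(N)(1+\lfloor\log_2N\rfloor)$. The next proposition concerns the algebraically closed field $\Omega$ alone, and in it $\cO$ is the valuation ring of $\Omega$. We use multi-index notation.

\begin{prop}
\label{approximate}
Let $P\in\Omega[X]$ have degree $N\geq1$. Let $g_j=P^{[j]}$ for $0\leq j\leq N$, let $g_{N+1},\ldots,g_s$ divide $P$, and let $z_0,\ldots,z_s\in\Omega^\times$, with $g_s=z_s=1$. Let $\tau\geq0$ and $\ep\geq\tau+\lambda(N)$. Suppose that a linear functional $\Lambda$ on the polynomials of degree at most $N^3$ satisfies
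$$\Lambda(g^I)\equiv_\ep z^I\quad\text{whenever }|I|\leq N^2.$$
Then there is $b\in\Omega$ with $g_i(b)\equiv_\tau z_i$ for all $i>N$.
\end{prop}

\begin{proof}
For fixed $N$ and $s$ the assertion is first-order. By completeness of the theory of algebraically closed valued fields of characteristic $(0,p)$, we may take $\Omega=\mathbb{C}_p$. Put $u_i:=g_i/z_i$ and $R:=\cO[u_0,\ldots,u_s]$. The $u_i$ span the polynomials of degree at most $N$, so $R[1/p]=\Omega[X]$.

{\bf Step 1:} \emph{There is an $\cO$-algebra map $\chi:R\rightarrow\cO/\maxm_\ep$ with all $\chi(u_i)=1$.} Let $J\subseteq\cO[U_0,\ldots,U_s]$ be the ideal generated by the homogeneous relations among the $u_i$. In degree $t$ the quotient by $J$ is finitely generated and torsion-free, hence free, of rank $Nt+1$. So $J_t$ is a direct summand, and the quotient by the reduction $\bar J$ of $J$ modulo $\maxm$ has Hilbert function $Nt+1$.

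We use Macaulay's theorem, as in Gotzmann's regularity bound (see \cite[Sections 4.2 and 4.3]{bh}). If the degree $t$ part of a graded quotient of a polynomial ring over a field has dimension $\sum_{j=j_0}^t\binom{a_j}{j}$, with $a_t>\cdots>a_{j_0}\geq j_0\geq1$, then its degree $t+1$ part has dimension at most $\sum\binom{a_j+1}{j+1}$. For $t\geq N^2$ and $N':=(N-1)(N-2)/2$ we have
$$Nt+1=\sum_{i=0}^{N-1}\binom{t-i+1}{t-i}+\sum_{i=N}^{N+N'-1}\binom{t-i}{t-i},$$
and the resulting bound is $N(t+1)+1$. Applied to the ideal generated by $\bar J_t$, this shows that $\bar J_t$ generates $\bar J_{t+1}$. By Nakayama's lemma, $J$ is generated in degrees at most $N^2$.

For a relation $Q$ of such a degree, $Q(1,\ldots,1)$ is congruent to $\Lambda(Q(u))=0$ modulo $\maxm_\ep$. Every relation can be homogenized with $u_s=1$, so $\chi$ is well defined.

{\bf Step 2:} \emph{Discs.} We shall repeatedly enlarge $R$ inside $\Omega[X]$ by one generator, lower $\ep$, and extend $\chi$. At each stage $R$ will contain an element
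$$\xi=(X-b)/\pi\quad\text{with}\quad\chi(\xi)=0.$$
To start, take $b=0$ and $\pi$ a large negative power of $p$. Let $m$ be the number of roots of $P$, with multiplicity, in the disc $D:=\{x\mid v(x-b)>v(\pi)\}$.

If $g$ has no root in $D$, then $g/g(b)\in1+\xi\cO[\xi]$, and so $\chi(g/g(b))=1$. When $m=0$ this applies to each $g_i$ with $i>N$. The elements $g_i/g_i(b)$ and $g_i/z_i$ are then proportional and both map to $1$, whence $g_i(b)\equiv_\ep z_i$.

Put $k:=\ell(N)$. It remains to show that if $m\geq1$, then at the cost of lowering $\ep$ by $8k$ we can pass to a disc with at most $m/2$ roots. At most $1+\lfloor\log_2N\rfloor$ such passages are needed.

{\bf Step 3:} \emph{Locating a smaller disc.} Write $P=P_DP_1$, where $P_D$ is monic and its roots are the $m$ roots in $D$. Let $e:=P_1/P_1(b)\in R$, and let $A$ be the $p$-adic completion of $R[1/(eu_0\cdots u_N)]$. Then $A$ is torsion-free and $\chi$ extends to it, so $A\neq0$. The ring $A[1/p]$ is the affinoid algebra of the rational domain
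$$W:=\{x\mid v(u(x))\geq0\text{ for }u\in R,\ \ v(e(x))=v(u_0(x))=\cdots=v(u_N(x))=0\}$$
in the closed disc $v(\xi)\geq0$. In particular it is reduced, and $W\neq\emptyset$ \cite[Chapter 7]{bgr}.

For $x\in W$ we have $v(P^{[j]}(x))=v(z_j)$. By the Newton polygon, the values $r_1\geq\cdots\geq r_N$ of the differences between $x$ and the roots of $P$ are finite and depend only on the $z_j$.

Next, $eP_D/\pi^m=au_0$ for some $a\in\Omega^\times$. The left side has non-unit image under $\chi$, while $\chi(u_0)=1$. Thus $v(a)>0$. It follows that $v(P_D(x)/\pi^m)>0$ on $W$, so that $W\subseteq D$ and
\begin{equation}
\label{count}
m=\#\{i\mid r_i>v(\pi)\}.
\end{equation}
Let $r:=r_{\lfloor m/2\rfloor+1}$ and $m':=\#\{i\mid r_i\geq r\}$. For $x\in W$, the closed disc of radius $r$ about $x$ lies in $D$ and contains $m'>m/2$ roots of $P$. It is therefore the same disc $B$ for all $x\in W$. Choose $b'\in B$ and $\pi'$ of value $r$, and put
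$$\xi':=\frac{X-b'}{\pi'},\qquad G(Z):=\prod_{\beta}\left(Z-\frac{\beta-b'}{\pi'}\right)\in\cO[Z],$$
where $\beta$ runs over the $m'$ roots of $P$ in $B$.

{\bf Step 4:} \emph{Extending $\chi$ to $\xi'$.} Again by the Newton polygon,
$$\frac{P(X+\pi'T)}{z_{m'}(\pi')^{m'}}=\sum_{j=0}^Na_ju_jT^j\in A[T],$$
with $a_j\in\cO$, $a_{m'}=1$, and $a_j\in\maxm$ for $j>m'$. As $u_{m'}$ is a unit, Hensel's lemma in the complete ring $A$ factors this polynomial as a monic polynomial of degree $m'$ times a polynomial congruent to $u_{m'}$ modulo $\maxm$. At each $x\in W$ the monic factor must be $G(\xi'(x)+T)$. Since $A[1/p]$ is reduced, that factor is $G(\xi'+T)$. Hence all $G^{[j]}(\xi')$ lie in $A$.

It follows that $A':=A[\xi']$ is spanned over $A$ by the $(\xi')^l$ with $l<m'$. The elements of $1+\maxm A$ are units, so Proposition \ref{conductor} gives $p^{4k}A'\subseteq A$. Among the $p^{4k}(\xi')^l$ with $l<m'$, choose one, $w$, for which $\chi(w)$ has least value. That value is at most $4k$, and $\chi(w)$ divides $\chi(wx)$ for all $x\in A'$. The rule
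$$\chi(wx)=\chi'(x)\chi(w)$$
defines an $\cO$-linear map $\chi':A'\rightarrow\cO/\maxm_{\ep-8k}$ compatible with $\chi$. It is multiplicative, because $(wx)(wx')=w(wxx')$ and $\chi(w)^2$ has value at most $8k$.

Replace $R$ by $R[\xi']$ and $\chi$ by $\chi'$, and move $b'$ within $B$ so that $\chi'(\xi')=0$. If the new disc $\{x\mid v(x-b')>r\}$ contains any roots of $P$, then (\ref{count}) applies to it. It then contains $\#\{i\mid r_i>r\}\leq m/2$ of them, as required.
\end{proof}

\begin{prop}
\label{bounded}
Let $D\geq1$, $\tau\geq1/(p-1)$ and $\ep:=\tau+\lambda(2D^2)\leq\gamma$. Let $y$ and $y'$ be tuples from $K$ and $L$ with $g(y)\sim_\ep g(y')$ for all $g\in\bbZ[Y]$ of degree at most $(2D)^{12}$. Then for each $a\in K$ and all $f_1,\ldots,f_s\in\bbZ[Y,X]$ of total degree at most $D$, there is $b\in L$ with $f_i(y,a)\sim_\tau f_i(y',b)$ for all $i$.
\end{prop}

\begin{proof}
A polynomial of total degree at most $(2D)^{12}$ has the same degree in $X$ at $y$ as at $y'$. Taking derivatives with respect to $X$, put
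$$B_f:=\{b\in\Omega\mid f^{(j)}(y,a)\sim_\tau f^{(j)}(y',b)\text{ for all }j\geq0\}.$$
By (\ref{ball}), each $B_{f_i}$ is empty, a ball, or $\Omega$. We first show that any two of them, say $B_f$ and $B_h$, meet.

Let $P$ be the product of those $f^{(j)}$ and $h^{(j)}$, $j\geq0$, that are nonzero at $Y=y$. Its total degree is at most $D(D+1)\leq2D^2$. Let $N$ be the degree of $P(y,X)$; the case $N=0$ is trivial. Let $(g_i)$ list $P^{[0]},\ldots,P^{[N]}$, then the factors just used, and then $1$.

Take $a_1\in K$ with all $g_i(y,a_1)\neq0$, and choose $z_i\in L$ with $g_i(y,a_1)\sim_\ep z_i$, the last being $1$. The $g^I(y,X)$ with $|I|\leq N^2$ span the polynomials of degree at most $N^3$. The maximal minors of their coefficient matrix are integer polynomials in $y$ of degree at most
$$(N^3+1)\cdot N^2\cdot2D^2\leq(2D)^{12}.$$
Proposition \ref{linear}, applied to evaluation at $a_1$, gives a functional $\Lambda$ with $\Lambda(g^I(y',X))\equiv_\ep z^I$. Proposition \ref{approximate} then gives $b_1\in\Omega$ such that $u(y,a_1)\sim_\tau u(y',b_1)$ for every $u$ among the $f^{(j)}$ and $h^{(j)}$.

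Only finitely many $a_1$ were excluded, so we may let $a_1$ tend to $a$. If $P(y,a)\neq0$, then $b_1\in B_f\cap B_h$ once $a_1$ is close enough to $a$. If $P(y,a)=0$, then $P(y',b_1)$ tends to $0$, so the $b_1$ accumulate at one of the finitely many roots $b$ of $P(y',X)$. By continuity, $b\in B_f\cap B_h$.

The $B_{f_i}$ are thus nested, and it suffices to find a point of $L$ in the smallest, $B_f$. This set is invariant under $\Gal(\Omega/L)$, which settles the case of a single point. The case $B_f=\Omega$ is clear. Otherwise $B_f=\{b'\mid v(b'-b)>\rho+\tau\}$, with $\rho$ as in (\ref{radius}). Let $j$ attain the maximum there, put $u(X):=f^{(j)}(y',X)$, and choose $z\in L$ with $f^{(j)}(y,a)\sim_\tau z$. For $m\geq2$ we have
$$v(u(b)-z)>v(u'(b))+\rho+\tau,\qquad v(u^{[m]}(b))+m(\rho+\tau)\geq v(u'(b))+\rho+\tau.$$
So $u-z$ has exactly one root in $B_f$. By invariance, this root lies in $L$.
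\end{proof}

\section{Quantifier elimination}
\label{qe}

We use a standard criterion. Let $\varphi(y,\bfz)$ be a formula of order $\delta$, and let $\cG\subseteq\bbZ[Y]$ contain $p$ and $c$. Consider $\aleph_1$-saturated henselian fields $K$ and $L$, an isomorphism $\sigma$ between their structures $(\RV_\gamma,\RV_\delta)$, and tuples $y,y'$ with $g(y)\sim_\gamma g(y')$ for all $g\in\cG$. Suppose that in every such situation
$$K\models\varphi(y,\bfz)\Longleftrightarrow L\models\varphi(y',\sigma\bfz).$$
Then $\varphi$ reduces to order $\gamma$, with polynomials from $\cG$. Indeed, by compactness it is enough that the truth of $\varphi$ be determined by the theory of $(\RV_\gamma,\RV_\delta)$ with $\bfz$ and the $\rv_\gamma(g(y))$ named. When two such theories agree, the Keisler--Shelah theorem provides $\sigma$ after passing to suitable $\aleph_1$-saturated ultrapowers.

\begin{thm}
\label{one}
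Let $d\geq1$, let $f_1,\ldots,f_s\in\bbZ[Y,X]$ have degree at most $d$ in $X$, and let $\vartheta$ be a formula of $\RV_\delta$. Then
$$\exists x\in K\ \vartheta\bigl(\rv_\delta(f_1(y,x)),\ldots,\rv_\delta(f_s(y,x)),\bfz\bigr)$$
reduces to order $\delta$ if $d<p$, and to order $\max\{\delta,1/(p-1)\}+\lfloor\log_pd\rfloor$ if $d\geq p$.
\end{thm}

\begin{proof}
Apply the criterion with $\cG=\bbZ[Y]$. Then $y\mapsto y'$ identifies $\bbQ(y)$ with a valued subfield of $L$, and $\sigma$ is over this field. Put $\tau=\delta$ if $d<p$, and $\tau=\max\{\delta,1/(p-1)\}$ otherwise. Proposition \ref{sharp} turns a witness in $K$ into a witness in $L$. The converse follows by symmetry.
\end{proof}

\begin{thm}
\label{many}
Let $\varphi$ be a formula of order $\delta$ whose polynomials have total degree at most $d$, where $d\geq1$, and whose field quantifiers are nested to depth at most $n$. Put $M:=12^n\lceil\log_24d\rceil$. Then $\varphi$ reduces to order $\delta+M^2$, with polynomials of degree at most $2^M$.
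\end{thm}

\begin{proof}
Define
$$D_0:=d,\quad D_{j+1}:=(2D_j)^{12},\qquad\gamma_0:=\delta+1,\quad\gamma_{j+1}:=\gamma_j+\lambda(2D_j^2).$$
Then $\log_24D_j\leq12^j\log_24d$, and so $D_n\leq2^M$. Since $\lambda(2D^2)\leq32(\log_24D)^2$, we also have
$$\gamma_n\leq\delta+1+\tfrac{32}{143}M^2\leq\delta+M^2=:\gamma.$$

Let $K$, $L$ and $\sigma$ be as in the criterion. For $j\leq n$, call tuples $y,y'$ \emph{$j$-equivalent} if $g(y)\sim_{\gamma_j}g(y')$ for all integer polynomials $g$ of degree at most $D_j$. If $y,y'$ are $(j+1)$-equivalent and $a\in K$, then Proposition \ref{bounded} and saturation give $b\in L$ such that $(y,a)$ and $(y',b)$ are $j$-equivalent. The same holds with $K$ and $L$ exchanged.

By induction on formulas, $j$-equivalent tuples satisfy the same formulas of order $\delta$, degree at most $d$ and depth at most $j$, with parameters and witnesses in $\RV_\delta$ transported by $\sigma$. The criterion now applies to the polynomials of degree at most $D_n$.
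\end{proof}

The bound is independent of the number of polynomials, their coefficients, the number of free variables, and the number of quantifiers over $\RV_\delta$. For sentences it is a quantitative Ax--Kochen--Ershov principle: the theory of $(\RV_{\delta+M^2},\RV_\delta)$, with the leading terms of $\bbZ[c]$ named, decides all sentences of degree $d$ and depth $n$.

We turn to the lower bounds.

\begin{prop}
\label{lower}
Let $q=p^k$ with $k\geq1$, and let $\gamma:=\max\{\delta,1/(p-1)\}+k$. Every algebraically closed valued field $C$ containing $c$ has a henselian extension $K$ in which, for each order $\ep<\gamma$, the truth of
$$\varphi_q(y,\bfz):\quad\exists x\,(x^q=y\wedge\rv_\delta(x)=\bfz)$$
is not determined by $\bfz$ and the $\rv_\ep(g(y))$ with $g\in C[Y]$.
\end{prop}

\begin{proof}
Let $K$ be the henselization of $C(x,w)$ with the Gauss valuation, and take $\eta\in C$ of value $\gamma$. Put $y:=x^q$, $y':=y(1+\eta w)$ and $\bfz:=\rv_\delta(x)$. For $g\in C[Y]$, the value of $g(y)$ is the least value of a coefficient of $g$. Hence $v(g(y')-g(y))\geq v(g(y))+\gamma$, and $g(y')\equiv_\ep g(y)$.

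Clearly $\varphi_q(y,\bfz)$ holds. If $\varphi_q(y',\bfz)$ held too, some $x_0\in K$ would satisfy $x_0^q=1+\eta w$ and $v(x_0-1)>\delta$. When $\delta\geq1/(p-1)$ this gives $v(x_0^q-1)=v(x_0-1)+k>\gamma$, a contradiction.

Suppose then that $\delta<1/(p-1)$. By Hensel's lemma, if $v(u)>p/(p-1)$ then $1+u$ has a $p$th root $1+u'$ with $u'\equiv_0u/p$. Using this $k-1$ times gives $x_1=1+u$ with $x_1^{q/p}=1+\eta w$ and $u\equiv_0\eta w/p^{k-1}$. Now $x_1/x_0^p$ is a root of unity, so $x_1$ is a $p$th power. Write $x_1=(1+\pi T)^p$ with $T\in K$ and $\pi^{p-1}=-p$. Expanding and dividing by $\pi^p$ shows that $T\in\cO$ and that $\bar T^p-\bar T$ is a nonzero constant multiple of $\bar w$. This is impossible in a rational function field in $\bar x$ and $\bar w$.
\end{proof}

With $k=\ell(d)$, this shows that the order in Theorem \ref{one} cannot be lowered for any $d\geq p$ and any $\delta$.

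For Theorem \ref{many} we use the abbreviation trick of \cite{fr}. Let $d\geq p$ and $q=p^{\ell(d)}$. Let $\vartheta_0(x,y)$ be $x^q=y$, and let $\vartheta_{m+1}(x,y)$ be
$$\exists z\,\forall u\,\forall w\,\bigl(((u=x\wedge w=z)\vee(u=z\wedge w=y))\rightarrow\vartheta_m(u,w)\bigr).$$
Then $\vartheta_m$ defines $x^Q=y$ for $Q=q^{2^m}$. So $\varphi_Q$ can be written with degree at most $d$ and depth $3m+1$, and it reduces to no order below $\delta+2^m\ell(d)$.

\section{Decomposition and definable subsets of $K$}
\label{subsets}

We finish by revisiting the other two results of \cite{fle}. The centers will come from the following lemma of Ax \cite{ax}, which is valid in any rank. Put $c_p:=p/(p-1)^2\leq2$. If $F$ is henselian, $\theta\in F^{\alg}\setminus F$, and $\Delta(\theta)$ is the least value of $\theta-\theta'$ over the conjugates $\theta'$ of $\theta$, then $v(\theta-\alpha)\geq\Delta(\theta)-c_p$ for some $\alpha\in F$.

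\begin{prop}
\label{decomposition}
Let $K$ be henselian and let $f_1,\ldots,f_s\in K[X]$ be nonconstant of degree at most $d$. There are $\alpha_1,\ldots,\alpha_r\in K$, with $r\leq sd$, algebraic over the coefficients of the $f_j$, and a partition of $K$ into swiss cheeses $U_1,\ldots,U_r$, such that
\begin{enumerate}[(i)]
\item on $U_i$, each $\rv_\delta(f_j(x))$ is a function of $\rv_{\delta+c_p}(x-\alpha_i)$;
\item these functions are definable with parameters in the leading term structures of order at most $\delta+c_p+\lfloor\log_pd\rfloor$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F$ be the relative algebraic closure in $K$ of the field generated by the coefficients. It is henselian. For a root $\theta$ of some $f_j$, let $\alpha_\theta$ be $\theta$ if $\theta\in F$, and the element given by Ax's lemma otherwise. In the latter case $\theta$ has the same conjugates over $K$ as over $F$, so $v(x-\theta)\leq\Delta(\theta)$ for all $x\in K$. In both cases
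$$v(x-\alpha_\theta)\geq v(x-\theta)-c_p\quad\text{for }x\in K.$$

List the distinct $\alpha_\theta$ as $\alpha_1,\ldots,\alpha_r$. Let $U_i$ consist of those $x$ for which $i$ is the first index maximizing $v(x-\alpha_i)$. This is an intersection of balls and complements of balls, hence a swiss cheese. If $x\neq x'$ lie in $U_i$ and $x-\alpha_i\equiv_{\delta+c_p}x'-\alpha_i$, then for each $\theta$
$$v(x-x')>v(x-\alpha_\theta)+\delta+c_p\geq v(x-\theta)+\delta.$$
Thus $x-\theta\equiv_\delta x'-\theta$, and multiplying over the roots of $f_j$ proves (i).

The graph of the function in (i) is defined by a formula of order $\delta+c_p$ with one field quantifier, of degree at most $d$. Since $c_p\geq1/(p-1)$, Theorem \ref{one} gives (ii).
\end{proof}

In \cite{fle} the centers are roots of derivatives and the function is a Taylor sum. Proposition \ref{decomposition} gives up that explicit form in return for the smaller loss.

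\begin{prop}
Let $K$ be henselian and let $S\subseteq K$ be defined, with parameters, by a formula as in Theorem \ref{many}. Put $\gamma:=\delta+M^2+M+2$. Then
$$S=\{x\in K\mid\langle\rv_\gamma(x-\alpha_1),\ldots,\rv_\gamma(x-\alpha_r)\rangle\in E\},$$
where the $\alpha_i\in K$ are algebraic over the field parameters, and $E$ is definable with parameters in the leading term structures of order at most $\gamma$.
\end{prop}

\begin{proof}
By Theorem \ref{many}, $S$ is given by a condition on the leading terms of order $\delta+M^2$ of finitely many polynomials of degree at most $2^M$. Apply Proposition \ref{decomposition} to the nonconstant ones, at that order. Membership in $U_i$ is a condition on the values $v(x-\alpha_j)$, and $c_p+\ell(2^M)\leq2+M$.
\end{proof}

The loss for one quantifier is thus known exactly, while for $n$ quantifiers we have determined only its order of growth $2^{\Theta(n)}$. We have not found the best base of the exponential, nor decided whether $(\log d)^2$ can be replaced by $\log d$. Our lower bound also relies on alternating quantifiers, and we do not know whether a single block of $n$ existential quantifiers can be removed with a loss polynomial in $n$ and $\log d$.

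\begin{thebibliography}{99}

\bibitem{apz} V. Alexandru, N. Popescu and A. Zaharescu, \emph{A theorem of characterization of residual transcendental extensions of a valuation}, J. Math. Kyoto Univ. 28 (1988).

\bibitem{adj} S. Anscombe, P. Dittmann and F. Jahnke, \emph{Ax--Kochen--Ershov principles for finitely ramified henselian fields}, Trans. Amer. Math. Soc. 377 (2024).

\bibitem{ax} J. Ax, \emph{Zeros of polynomials over local fields: the Galois action}, J. Algebra 15 (1970).

\bibitem{bas} \c{S}. Basarab, \emph{Relative elimination of quantifiers for Henselian valued fields}, Ann. Pure Appl. Logic 53 (1991).

\bibitem{bgr} S. Bosch, U. G\"untzer and R. Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.

\bibitem{bh} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{chrv} R. Cluckers, I. Halupczok, S. Rideau-Kikuchi and F. Vermeulen, \emph{Hensel minimality II: Mixed characteristic and a diophantine application}, Forum Math. Sigma 11 (2023).

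\bibitem{del} P. Deligne, \emph{Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984.

\bibitem{dr} B. Dwork and P. Robba, \emph{On natural radii of $p$-adic convergence}, Trans. Amer. Math. Soc. 256 (1979).

\bibitem{fr} M. Fischer and M. Rabin, \emph{Super-exponential complexity of Presburger arithmetic}, SIAM--AMS Proc. 7 (1974).

\bibitem{fle} J. Flenner, \emph{Relative decidability and definability in henselian valued fields}, J. Symbolic Logic 76 (2011); arXiv:0910.2682.

\bibitem{fon} J.-M. Fontaine, \emph{Il n'y a pas de vari\'et\'e ab\'elienne sur $\bbZ$}, Invent. Math. 81 (1985).

\bibitem{gr} O. Gabber and L. Ramero, \emph{Almost ring theory}, Lecture Notes in Math. 1800, Springer, 2003.

\bibitem{kuh} F.-V. Kuhlmann, \emph{Quantifier elimination for henselian fields relative to additive and multiplicative congruences}, Israel J. Math. 85 (1994).

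\bibitem{ll} J. Lee and W. Lee, \emph{On the structure of certain valued fields II}, arXiv:2610.08395.

\bibitem{mac} S. MacLane, \emph{A construction for absolute values in polynomial rings}, Trans. Amer. Math. Soc. 40 (1936).

\bibitem{ray} M. Raynaud, \emph{Anneaux locaux hens\'eliens}, Lecture Notes in Math. 169, Springer, 1970.

\bibitem{vel} P. Velavan, \emph{A note on isomorphism types of complete discretely valued fields of mixed characteristic}, arXiv:2609.29936.

\end{thebibliography}

\end{document}
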